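\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{Limits of recursive predictive distributions:\\ exact criteria for total variation convergence,\\ absolute continuity and degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X_n)$ have predictive distributions $\sigma_0=\nu$ and $\sigma_{n+1}=(1-w_n)\sigma_n+w_n\alpha_n(X_{n+1})$, where the weights $w_n$ may depend on the past in any way. Suppose the kernels $\alpha_n$ satisfy the condition of Berti, Dreassi, Leisen, Pratelli and Rigo for $(X_n)$ to be conditionally identically distributed, and let $\mu$ be the weak limit of $\sigma_n$. Those authors gave sufficient conditions for convergence in total variation, for $\mu\ll\nu$, and for $\mu$ to be degenerate. We give necessary and sufficient ones. Explicit series identify the Lebesgue decomposition of $\mu$ and the limit of $\norm{\sigma_n-\mu}$. This solves their open problem on Dirichlet-like sequences, where $\mu\ll\nu$ a.s.\ if and only if $\sum_n n^{-2}/\nu(H_n(y))<\infty$ for $\nu$-almost all $y$, with $H_n(y)$ the cell of the $n$-th partition containing $y$. For these sequences we also find the local mass of $\mu$ and, for cells of comparable size, the exact order of $E\norm{\sigma_n-\mu}$.
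\end{abstract}

\noindent\textbf{MSC:} 60G25, 60G30, 60G57, 62F15.

\noindent\textbf{Keywords:} Absolute continuity, Conditional identity in distribution, Predictive distribution, Random probability measure, Total variation distance.

\section{Introduction}

A forecaster observes $X_1,X_2,\ldots$ one at a time. We take these to be the coordinates of $S^\infty$, where $S$ is a Borel subset of a Polish space with Borel $\sigma$-field $\cB$. After $n$ observations she announces a probability measure $\sigma_n=\sigma_n(X_1,\ldots,X_n)$ for the next one. By the Ionescu-Tulcea theorem, such a \emph{strategy} determines a unique law $P$ on $S^\infty$ having the $\sigma_n$ as predictive distributions.

Following \cite{BDPRa}, Berti, Dreassi, Leisen, Pratelli and Rigo \cite{BDLPR} studied the strategies
\begin{equation}\label{rule}
\sigma_0=\nu,\qquad \sigma_{n+1}=q_n\,\sigma_n+w_n\,\alpha_n(X_{n+1}),\qquad w_n=1-q_n.
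\end{equation}
Here $\nu$ is a probability measure, $q_n$ is a measurable $[0,1]$-valued function of $(X_1,\ldots,X_n)$, and $\alpha_n$ is a \emph{kernel}, that is, a measurable family $\{\alpha_n(y):y\in S\}$ of probability measures on $\cB$. Write $\lambda\alpha=\int\alpha(z)\,\lambda(dz)$. By \cite[Th.~2]{BDLPR}, $(X_n)$ is conditionally identically distributed (c.i.d.) if
\begin{equation}\label{cid}
\nu\alpha_0=\nu\quad\text{and}\quad \alpha_n(y)\,\alpha_{n+1}=\alpha_n(y)\ \text{ for all $n\ge0$ and $\nu$-almost all $y$.}
\end{equation}
In that case $\sigma_n$ converges weakly a.s.\ to a random probability measure $\mu$. The law of $\mu$ is the prior implicit in the strategy, and our aim is to find out what kind of measures this prior selects.

\subsection{Motivations}

The leading example of \eqref{cid} is given by \emph{partition kernels},
\[
\alpha_n(y)=\nu[\,\cdot\mid H_n(y)].
\]
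Here $\cH_0,\cH_1,\ldots$ are countable measurable partitions of $S$ into cells of positive $\nu$-measure, each refining the previous one, and $H_n(y)$ is the cell of $\cH_n$ containing $y$. Let $\mathcal U(\cH_n)$ be the supremum of the diameters of the cells of $\cH_n$, and let $\norm{\cdot}$ be the total variation distance. The asymptotic theorem for \eqref{rule} is \cite[Th.~15]{BDLPR}, which says the following.
\begin{itemize}
\item If $\sum_nw_n<\infty$ a.s., then $\sigma_n$ converges in total variation a.s. For partition kernels, in addition, $\mu\ll\nu$ a.s.
\item For partition kernels, $\mu$ is a.s.\ degenerate (a point mass) if $\mathcal U(\cH_n)\to0$ and $c_n\le w_n\le1-a$ a.s., for constants $a>0$ and $c_n\ge0$ with $\sum_nc_n^2=\infty$.
\end{itemize}
Weights which are square summable but not summable are not covered. Among them are the weights $w_n=1/(n+1+c)$, $c>0$, which together with partition kernels define the \emph{Dirichlet-like sequences}. The behavior of $\mu$ for these sequences is posed as an open problem in \cite[Sect.~5--6]{BDLPR}.

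The closest other results known to us are these.
\begin{itemize}
\item For a c.i.d.\ sequence, $\mu\ll\nu$ a.s.\ if and only if $\norm{\sigma_n-\mu}\to0$ a.s.\ and the law of $(X_1,\ldots,X_n)$ is absolutely continuous with respect to $\nu^n$ for each $n$ \cite{BPR13}. See \cite{BC} for an extension. These characterizations do not say which weights and kernels give either property.
\item With Dirichlet weights and one fixed conditional distribution as kernel, $(X_n)$ is exchangeable, $\mu$ has a stick-breaking form and $\norm{\sigma_n-\mu}\to0$ a.s.\ \cite{KBD}; see also \cite{SS}. Rules based on kernel density estimates, which are not c.i.d., are treated in \cite{CSRS,Hil}.
\item For deterministic weights, $\sum_nw_n^2=\infty$ characterizes almost sure degeneracy in two-color urns \cite{Pem} and in weighted recursive trees \cite[Th.~7]{Sen}. Degeneracy of urns with positive probability is studied in \cite{Sid}.
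\end{itemize}

\subsection{Our contribution}

Our general results assume only \eqref{cid}. If the weights do not vanish, this covers every c.i.d.\ strategy of the form \eqref{rule}; see Theorem \ref{nec}.

The main result, Theorem \ref{main}, is simplest for partition kernels. Let $p_n(y)=\nu(H_n(y))$ and define the random set
\begin{equation}\label{Apart}
A=\Bigl\{y\in S:\ \inf_np_n(y)>0\ \text{ or }\ \sum_n\frac{w_n^2}{w_n+p_n(y)}<\infty\Bigr\}.
\end{equation}
Then, almost surely,
\begin{equation}\label{partres}
\mu(\cdot\cap A)\ll\nu,\qquad\mu(\cdot\cap A^c)\perp\nu,\qquad\lim_n\norm{\sigma_n-\mu}=\mu(A^c).
\end{equation}
Theorem \ref{main} gives the corresponding formulas for all kernels satisfying \eqref{cid}. These need not be conditional distributions or have densities.

Theorem \ref{deg} identifies the event that $\mu$ is degenerate. In particular, for partition kernels with $\mathcal U(\cH_n)\to0$ and $\nu$ diffuse, $\mu$ is a.s.\ degenerate on $\{\sum_nw_n^2=\infty\}$ and diffuse on its complement.

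Theorems \ref{dir} and \ref{rate} deal with Dirichlet-like sequences. For instance, let $\nu$ be uniform on $[0,1)^d$ and let the cells of $\cH_n$ be dyadic cubes with side of order $n^{-b}$, where $b>0$. If $bd<1$, then $\mu$ has a density and $E\norm{\sigma_n-\mu}$ has exact order $n^{-(1-bd)/2}$. If $bd\ge1$, then $\mu$ is diffuse and singular, with Hausdorff dimension $1/b$.

Two classical ideas are used. One is to view the data from a point sampled from $\mu$, as is done for cascades and branching processes \cite{KP,LPP}. The other is the predictable version of Kakutani's theorem \cite{Kak} due to Kabanov, Liptser and Shiryaev \cite{KLS}. The Hellinger series they lead to involves the random predictives themselves. The main work is to eliminate the latter, using a filtration that is implicit in \eqref{cid}.

\section{Preliminaries}

\subsection{Further notation}

Let $\cF_n=\sigma(X_1,\ldots,X_n)$, with $\cF_0$ trivial. Points of $S^\infty$ are denoted by $x$, and $E$ and ``a.s.'' refer to $P$ unless otherwise stated. We write $\lambda(g)=\int g\,d\lambda$ and $\alpha g(y)=\alpha(y)(g)$. A relation between measures holds \emph{on} a set if it holds for their restrictions to that set. We write $a_n\asymp b_n$ if $a_n/b_n$ is bounded away from $0$ and $\infty$ for large $n$. Since $\cB$ is countably generated, densities depending on a parameter can be chosen jointly measurable, and identities between measures can be checked on a countable class.

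For finite measures $\lambda,\eta$ with densities $l,e$ relative to some measure $\gamma$, let
\[
\Psi(\lambda,\eta)=\int\frac{l^2}{l+e}\,d\gamma,
\]
where $0/0=0$ here and below. This does not depend on $\gamma$. Clearly $\Psi(\lambda,\eta)\le\lambda(S)$, with equality if $\lambda\perp\eta$. Also, for $0<\delta\le1$,
\begin{equation}\label{mono}
\Psi(\lambda,\eta')\le\Psi(\lambda,\eta)/\delta\quad\text{if $\eta'\ge\delta\eta$ on a set carrying $\lambda$.}
\end{equation}

\subsection{Conditional identity in distribution}

The sequence $(X_n)$ is c.i.d.\ if, for each $n$, the variables $X_{n+1},X_{n+2},\ldots$ have the same conditional law given $\cF_n$. Equivalently, $\sigma_n(B)$ is a martingale for each $B\in\cB$. In that case, for each bounded measurable $g$,
\begin{equation}\label{mart}
E\bigl(\mu(g)\mid\cF_n\bigr)=\sigma_n(g)\longrightarrow\mu(g)\quad\text{a.s.};
\end{equation}
see \cite{BPR04} and \cite[Sect.~2.2]{BDLPR}. By a monotone class argument, \eqref{mart} remains true for $n\ge k$ if $g$ also depends on $(X_1,\ldots,X_k)$. It follows from \eqref{mart} that $X_n\sim\nu$, and that a fixed $\nu$-null set is a.s.\ null for $\mu$ and for every $\sigma_n$. We use these facts freely.

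\subsection{Infinite products}

The next lemma is the form of the criterion of \cite{KLS} that we need. We include its short proof.

\begin{lem}\label{prod}
On any filtered probability space, let $L_n\ge0$ be $\cA_{n+1}$-measurable with $E(L_n\mid\cA_n)\le1$. Put $h_n=1-E(\sqrt{L_n}\mid\cA_n)$. Then $M^k=\lim_n\prod_{j=k}^{n-1}L_j$ exists and is finite a.s. Almost surely, $M^k=0$ for all $k$ if $\sum_nh_n=\infty$, and $\lim_kM^k=1$ if $\sum_nh_n<\infty$.
\end{lem}

\begin{proof}
Both $\prod_{j=k}^{n-1}L_j$ and $\prod_{j=k}^{n-1}e^{h_j}\sqrt{L_j}$ are nonnegative supermartingales, the second because $(1-h)e^h\le1$. So both have finite limits, which forces $M^k=0$ on $\{\sum_nh_n=\infty\}$.

Let $\xi_n=\sqrt{L_n}-1$. Then $E(\xi_n\mid\cA_n)=-h_n$ and $E(\xi_n^2\mid\cA_n)\le2h_n$. Hence, a.s.\ on $\{\sum_nh_n<\infty\}$, the series $\sum_n\xi_n^2$ and the martingale $\sum_n(\xi_n+h_n)$ converge. There $\sum_n\xi_n$ converges too, and $\prod_{n\ge k}(1+\xi_n)\to1$.
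\end{proof}

\section{Convex combinations that are c.i.d.}

We begin with a converse to \cite[Th.~2]{BDLPR}.

\begin{thm}\label{nec}
If the strategy \eqref{rule} makes $(X_n)$ c.i.d., and $w_n>0$ a.s.\ for every $n$, then \eqref{cid} holds.
\end{thm}

\begin{proof}
The martingale property gives $w_n(\sigma_n\alpha_n-\sigma_n)=0$, so $\sigma_n\alpha_n=\sigma_n$ a.s.\ for all $n$. In particular $\nu\alpha_0=\nu$. Fix a bounded measurable $g$ and put $f=\alpha_{n+1}g-g$. Then $\sigma_{n+1}(f)=0$ a.s., and conditioning on $\cF_n$ gives $\sigma_n(f)=0$ a.s. By \eqref{rule}, $\alpha_nf(X_{n+1})=0$ a.s. Since $X_{n+1}\sim\nu$, \eqref{cid} follows.
\end{proof}

\emph{From now on, \eqref{rule} and \eqref{cid} are assumed.} By induction $\nu\alpha_n=\nu$, so $\alpha_n$ is a contraction of $L^2(\nu)$. Moreover, there is a \emph{reversed kernel} $\alpha_n^*$ with
\[
J_n(dz,dy):=\nu(dz)\,\alpha_n(z)(dy)=\nu(dy)\,\alpha_n^*(y)(dz).
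\]
For $g\in L^2(\nu)$,
\begin{equation}\label{form}
\int\bigl(g(z)-g(y)\bigr)^2J_n(dz,dy)=2\int g\,(g-\alpha_ng)\,d\nu.
\end{equation}
Thus $\alpha_ng=g$ if and only if $g(z)=g(y)$ holds $J_n$-a.s. Consequently
\[
\cI_n=\{B\in\cB:\alpha_n1_B=1_B\ \nu\text{-a.s.}\}
\]
is a $\sigma$-field, and the fixed points of $\alpha_n$ in $L^2(\nu)$ are the $\cI_n$-measurable functions. Let $\cI_\infty=\sigma(\bigcup_n\cI_n)$. For $0\le n\le\infty$, let $\rho_n$ be a regular conditional distribution of $\nu$ given $\cI_n$. Define the \emph{cells}
\[
H_n(y)=\{z:\rho_j(z)=\rho_j(y)\text{ for }0\le j\le n\},\qquad H_\infty(y)=\bigcap_{n<\infty}H_n(y).
\]
For partition kernels one can take $\rho_n=\alpha_n^*=\alpha_n$, and $H_n(y)$ then has its earlier meaning.

\begin{lem}\label{str}
Let $0\le k\le n<\infty$.
\begin{itemize}
\item[(a)] $\cI_n\subset\cI_{n+1}$. For $\nu$-almost all $y$, both $\alpha_n^*(y)$ and $\rho_n(y)$ are carried by $H_n(y)$.
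\item[(b)] The relations $\lambda\rho_\infty=\lambda$ and
\[
\lambda\bigl(\cdot\cap H_n(y)\bigr)=\lambda(H_n(y))\,\rho_n(y)\quad\text{for all }y\in S
\]
hold a.s.\ for $\lambda=\sigma_k$. They also hold for $\lambda=\rho_k(z)$, for $\nu$-almost all $z$.
\item[(c)] Almost surely, $\sigma_n(dz)\,\alpha_n(z)(dy)=\sigma_n(dy)\,\alpha_n^*(y)(dz)$. In particular, $\sigma_n\alpha_n=\sigma_n$.
\item[(d)] For bounded measurable $g$, $\lim_j\alpha_jg=\rho_\infty g$ holds $\nu$-a.s.
\end{itemize}
\end{lem}

\begin{proof}
(a) As operators on $L^2(\nu)$, $\alpha_n\alpha_{n+1}=\alpha_n$. By the mean ergodic theorem, the averages of the powers of $\alpha_{n+1}$ converge strongly to the orthogonal projection on its fixed points, which is $\rho_{n+1}$. Hence
\begin{equation}\label{absorb}
\alpha_n\rho_{n+1}=\alpha_n.
\end{equation}
For $B\in\cI_n$ this gives $\norm{1_B}_2=\norm{\alpha_n\rho_{n+1}1_B}_2\le\norm{\rho_{n+1}1_B}_2$. So $\rho_{n+1}1_B=1_B$ and $B\in\cI_{n+1}$.

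Now apply \eqref{form} to $g=\rho_j1_B$, with $j\le n$ and $B$ in a countable field generating $\cB$. It shows that $z\in H_n(y)$ for $J_n$-almost all $(z,y)$, which is the claim for $\alpha_n^*$. The same argument works with $\nu(dy)\rho_n(y)(dz)$ in place of $J_n$.

(b) Let $m\in\{n,\infty\}$. By \eqref{absorb} and (a), $\alpha_j(y)\rho_m=\alpha_j(y)$ for $j<n$ and $\nu$-almost all $y$. Since $\sigma_k$ is a convex combination of $\nu$ and of the $\alpha_j(X_{j+1})$ with $j<k$, we get $\sigma_k\rho_m=\sigma_k$ a.s. Also $\rho_k(z)\rho_m=\rho_k(z)$ for $\nu$-almost all $z$. In both cases $\lambda$ almost surely gives no mass to the exceptional set in (a). Therefore
\[
\lambda(B\cap H_n(y))=\int\rho_n(u)(B\cap H_n(y))\,\lambda(du)=\int_{H_n(y)}\rho_n(u)(B)\,\lambda(du),
\]
and $\rho_n(u)=\rho_n(y)$ for $u\in H_n(y)$.

(c) Let $f,g$ be bounded and measurable and $B\in\cI_n$. Since $1_B(z)=1_B(y)$ holds $J_n$-a.s., $\int_Bf\,\alpha_ng\,d\nu=\int_Bg\,\alpha_n^*f\,d\nu$. Thus $\rho_n(f\,\alpha_ng)=\rho_n(g\,\alpha_n^*f)$ holds $\nu$-a.s. Integrate this with respect to $\sigma_n$ and use $\sigma_n\rho_n=\sigma_n$.

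(d) By \eqref{absorb}, $\alpha_jg-\rho_jg=\alpha_j(\rho_{j+1}g-\rho_jg)$. Hence $\sum_j\norm{\alpha_jg-\rho_jg}_2^2\le\norm{g}_2^2$, and $\alpha_jg-\rho_jg\to0$ holds $\nu$-a.s. Finally, $\rho_jg\to\rho_\infty g$ by martingale convergence.
\end{proof}

\section{Asymptotics}

\subsection{Total variation and absolute continuity}

Call a probability measure $\eta$ \emph{thick at} $(x,y)\in S^\infty\times S$ if
\[
\eta(H_\infty(y))>0\qquad\text{or}\qquad\sum_n\Psi\bigl(w_n(x)\,\alpha_n^*(y),\,\eta\bigr)<\infty.
\]
Define the random sets
\begin{align*}
A(x)&=\{y:\nu\text{ is thick at }(x,y)\},\\
T(x)&=\{y:\rho_k(y)\text{ is thick at }(x,y)\text{ for some }k<\infty\}.
\end{align*}
They depend on the data only through the realized weights. In particular, they are nonrandom when the weights are.

\begin{thm}\label{main}
Almost surely,
\[
\lim_n\norm{\sigma_n-\mu}=\mu(T^c).
\]
Moreover, almost surely,
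\[
\mu(\cdot\cap A^c)\perp\nu\qquad\text{and}\qquad\mu\bigl(\cdot\cap(A\setminus N)\bigr)\ll\nu,
\]
where $N=N(x)$ is any $\nu$-null set carrying the $\nu$-singular parts of all the $\sigma_n(x)$. Thus the absolutely continuous part of $\mu$ is its restriction to $A\setminus N$. One can take $N=\emptyset$ if $\alpha_n(y)\ll\nu$ for all $n$ and $\nu$-almost all $y$.
\end{thm}

\begin{proof}
\textbf{Step 1: a change of measure.} On $S^\infty\times S$, let $Y$ be the second coordinate, $\cA_n=\cF_n\otimes\cB$, and
\[
Q(dx,dy)=P(dx)\,\mu(x)(dy),\qquad R_k(dx,dy)=P(dx)\,\sigma_k(x)(dy).
\]
By \eqref{mart}, $Q=R_n$ on $\cA_n$. In particular $Y\sim\nu$ under $Q$. By Lemma \ref{str}(c), the $Q$-law of $(X_{n+1},Y)$ given $\cF_n$ is
\[
\sigma_n(dz)\bigl[q_n\sigma_n+w_n\alpha_n(z)\bigr](dy)=\sigma_n(dy)\bigl[q_n\sigma_n+w_n\alpha_n^*(y)\bigr](dz).
\]
Hence
\begin{equation}\label{tau}
Q(X_{n+1}\in\cdot\mid\cA_n)=\tau_n:=q_n\sigma_n+w_n\alpha_n^*(Y),
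\end{equation}
whereas $R_k(X_{n+1}\in\cdot\mid\cA_n)=\sigma_n$ for $n\ge k$.

\medskip\noindent\textbf{Step 2: likelihood ratios.} Let $L_n$ be the value at $X_{n+1}$ of the density, with respect to $\tau_n$, of the $\tau_n$-absolutely continuous part of $\sigma_n$. Lemma \ref{prod} applies under $Q$; let $h_n$ and $M^k$ be as defined there. For $n\ge k$, put $M_n^k=\prod_{j=k}^{n-1}L_j$.

By Step 1 and induction on $n$, $M_n^k$ is the density of the $Q$-absolutely continuous part of $R_k$, both measures being restricted to $\cA_n$. Its limit $M^k$ is the corresponding density on $\cB^\infty\otimes\cB$. (Apply martingale convergence to the densities of $Q$ and $R_k$ with respect to $Q+R_k$.) Both measures have first marginal $P$, so we may take sections. For almost all $x$:
\begin{itemize}
\item $M_n^k(x,\cdot)$ is the density of the $\sigma_n(x)$-absolutely continuous part of $\sigma_k(x)$;
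\item $M^k(x,\cdot)$ is the density of the $\mu(x)$-absolutely continuous part of $\sigma_k(x)$.
\end{itemize}
In particular $\norm{\sigma_k-\mu}=\int(1-M^k)^+d\mu$. Lemma \ref{prod} and dominated convergence give
\begin{equation}\label{tv}
\lim_k\norm{\sigma_k-\mu}=\mu\Bigl\{y:\sum_nh_n=\infty\Bigr\}\quad\text{a.s.}
\end{equation}

Put $m_n=\sigma_n(H_n(Y))$. We claim that, $Q$-a.s., for all $k\le n$,
\begin{equation}\label{local}
\sigma_k=M_n^k\,\sigma_n\quad\text{on }H_n(Y).
\end{equation}
As $Q=R_n$ on $\cA_n$, we may fix $x$ and check this for $\sigma_n$-almost all $y$. By Lemma \ref{str}(b), on each of the countably many cells $H=H_n(y)$ with $\sigma_n(H)>0$, the measure $\sigma_k$ is a constant multiple of $\sigma_n$. The constant equals $M_n^k$ at $\sigma_n$-almost every point of $H$. The cells with $\sigma_n(H)=0<\sigma_k(H)$ are countably many, so their union is $\sigma_n$-null. On all other cells both sides of \eqref{local} vanish.

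\medskip\noindent\textbf{Step 3: the size of $h_n$.} Write $\psi_n(\eta)=\Psi(w_n\alpha_n^*(Y),\eta)$. We show that, $Q$-a.s.,
\begin{equation}\label{hell}
h_n\le\tfrac32\,\psi_n(\sigma_n),\qquad\text{and}\qquad\psi_n(\sigma_n)\le48\,h_n\ \text{ if }m_n\le\tfrac12.
\end{equation}
Let $s$, $a$ and $t$ be densities of $\sigma_n$, $\alpha_n^*(Y)$ and $\tau_n$ relative to a common measure. Put $w=w_n$, $\psi=\psi_n(\sigma_n)$ and
\[
D=\int\frac{w^2(a-s)^2}{s+wa}.
\]
We have $h_n=\frac12\int(\sqrt s-\sqrt t)^2$ and $t-s=w(a-s)$. Also $s+wa\le(\sqrt s+\sqrt t)^2\le4(s+wa)$. Hence $D/8\le h_n\le D/2$.

By Cauchy--Schwarz, $w^2\le\psi\int(s+wa)\le2\psi$. Since $(a-s)^2\le a^2+s^2$, it follows that $D\le\psi+w^2\le3\psi$. In the other direction, $a^2\le2(a-s)^2+2s^2$ gives $\psi\le2D+2w^2$. As $a=0$ outside $H_n(Y)$, we also have $D\ge w^2(1-m_n)$. So $\psi\le6D$ if $m_n\le1/2$, and \eqref{hell} follows.

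\medskip\noindent\textbf{Step 4: freezing the predictive.} For each $k$, $Q$-a.s.,
\begin{equation}\label{chain}
M^k>0\quad\Longrightarrow\quad\sigma_k\text{ is thick at }(x,Y)\quad\Longrightarrow\quad\sum_nh_n<\infty.
\end{equation}

Suppose $M^k>0$. Then $\sum_nh_n<\infty$ and $\delta=\inf_{n\ge k}M_n^k\in(0,1]$. If $\sigma_k(H_\infty(Y))>0$, then $\sigma_k$ is thick. Otherwise \eqref{local} gives $m_n\le\sigma_k(H_n(Y))/\delta\to0$. By \eqref{mono}, \eqref{local} and \eqref{hell},
\[
\psi_n(\sigma_k)\le\psi_n(\sigma_n)/\delta\le48\,h_n/\delta
\]
for large $n$. So $\sigma_k$ is thick in this case too.

Suppose next that $\sigma_k$ is thick. If $\sigma_k(H_\infty(Y))>0$, then \eqref{local} gives $M_n^k\ge\sigma_k(H_\infty(Y))$ for all $n\ge k$. Thus $M^k>0$ and $\sum_nh_n<\infty$. Otherwise $\sum_n\psi_n(\sigma_k)<\infty$. Since $K=\sup_{n\ge k}M_n^k\in[1,\infty)$, the same three relations give
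\[
h_n\le\tfrac32\,\psi_n(\sigma_n)\le\tfrac32\,K\,\psi_n(\sigma_k)\qquad(n\ge k).
\]
This proves \eqref{chain}.

By Lemma \ref{prod}, $\sum_nh_n<\infty$ implies $M^k>0$ for large $k$. Hence, $Q$-a.s., $\sum_nh_n<\infty$ if and only if some $\sigma_k$ is thick.

\medskip\noindent\textbf{Step 5: removing the predictive.} We show that, $Q$-a.s., some $\sigma_k$ is thick if and only if $Y\in T$. By \eqref{mono} and Lemma \ref{str}(a), thickness passes from $\eta$ to $\eta'$ whenever $\eta'\ge\delta\eta$ on $H_j(Y)$ for some $\delta>0$ and some finite $j$. By Lemma \ref{str}(b), $\rho_k(Y)\ge\sigma_k$ on $H_k(Y)$. This gives one implication.

Conversely, let $\rho_k(Y)$ be thick. If $\sum_nw_n<\infty$, every probability measure is thick, so suppose $\sum_nw_n=\infty$. Then $\rho_k(Y)(H_j(Y))>0$ for every finite $j$. Otherwise we would have $\rho_k(Y)(H_\infty(Y))=0$ and $\psi_n(\rho_k(Y))=w_n$ for large $n$, contrary to thickness.

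By \eqref{tau}, $Q(X_{n+1}\in H_k(Y)\mid\cA_n)\ge w_n$ for $n\ge k$. The conditional Borel--Cantelli lemma therefore provides $j>k$ with $X_j\in H_k(Y)$, and then $\rho_k(X_j)=\rho_k(Y)$. For each fixed $j$, the event
\[
\bigl\{\rho_k(X_j)(H_j(Y))>0,\ \sigma_j(H_j(Y))=0\bigr\}\in\cA_j
\]
is $Q$-null, because its section at $x$ is a countable union of $\sigma_j(x)$-null cells. So $m_j>0$ for the index $j$ just found. By Lemma \ref{str}(b),
\[
\sigma_j=m_j\,\rho_j(Y)\ge m_j\,\rho_k(Y)\quad\text{on }H_j(Y),
\]
and $\sigma_j$ is thick.

\medskip\noindent\textbf{Step 6: conclusion.} The first assertion follows from \eqref{tv} and Steps 4 and 5. For the second, fix $x$ outside a $P$-null set. By \eqref{chain} with $k=0$, $M^0=0$ holds $\mu$-almost everywhere on $A^c$. This means that $\mu(\cdot\cap A^c)\perp\nu$. Again by \eqref{chain}, for $\mu$-almost all $y\in A$ we have $\sum_nh_n<\infty$, and hence $M^k>0$ for some $k$. On $\{y:M^k>0\}$ we have $\mu\ll\sigma_k$, and on $N^c$ we have $\sigma_k\ll\nu$. Therefore $\mu\ll\nu$ on $A\setminus N$.
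\end{proof}

The criteria can be stated without reference to $\mu$. For $y\in S$, let $P^y$ be the law on $S^\infty$ of the strategy $\bigl(q_n\sigma_n+w_n\alpha_n^*(y):n\ge0\bigr)$. By \eqref{tau}, $Q(dx,dy)=\nu(dy)P^y(dx)$, so
\begin{equation}\label{Py}
E\,\mu(T^c)=\int P^y\{x:y\notin T(x)\}\,\nu(dy),
\end{equation}
and likewise for $A$. Thus $\norm{\sigma_n-\mu}\to0$ a.s.\ if and only if the right-hand side of \eqref{Py} is zero.

\begin{cor}\label{det}
Suppose the weights are nonrandom.
\begin{itemize}
\item[(a)] $\norm{\sigma_n-\mu}\to0$ a.s.\ if and only if $\nu(T)=1$.
\item[(b)] $\mu\ll\nu$ a.s.\ if and only if $\nu(A)=1$ and, for each $n$ with $w_n>0$, $\alpha_n(y)\ll\nu$ for $\nu$-almost all $y$.
\item[(c)] If the kernels satisfy the condition in (b), then $\mu\perp\nu$ a.s.\ if and only if $\nu(A)=0$.
\end{itemize}
\end{cor}

\begin{proof}
Here $E\mu(T)=\nu(T)$ and $E\mu(A)=\nu(A)$. In view of Theorem \ref{main}, only the necessity of the condition on the kernels remains. If $\mu\ll\nu$ a.s., then $Q\ll R_0$. Restricting to $\cA_{n+1}$ gives $\sigma_{n+1}\ll\nu$ a.s. Now use $\sigma_{n+1}\ge w_n\alpha_n(X_{n+1})$ and $X_{n+1}\sim\nu$.
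\end{proof}

\begin{ex}\textbf{(Conditional distributions).}
Let $\alpha_n$ be a regular conditional distribution of $\nu$ given $\mathcal G_n$, for an arbitrary filtration $(\mathcal G_n)$ on $(S,\cB)$, as in \cite[Cor.~3]{BDLPR}. Then one can take $\alpha_n^*=\rho_n=\alpha_n$. By Lemma \ref{str}, for $\nu$-almost all $y$,
\[
\Psi\bigl(w_n\alpha_n^*(y),\eta\bigr)=\frac{w_n^2}{w_n+\eta(H_n(y))}\quad\text{if }\eta=\nu\text{ or }\eta=\alpha_k(y),\ k\le n.
\]
For partition kernels, $\alpha_k(y)$ is a positive multiple of $\nu$ on $H_k(y)$. Hence $T=A$, this set is given by \eqref{Apart}, and \eqref{partres} is proved.

Other filtrations show the range of possible behavior. If $\mathcal G_n$ does not depend on $n$, then $\alpha_0(y)(H_\infty(y))=1$ for $\nu$-almost all $y$. So $\norm{\sigma_n-\mu}\to0$ a.s.\ for \emph{every} choice of weights. At the other extreme, let $\nu$ be the product of uniform laws on $S=[0,1]^\infty$, and let $\mathcal G_n$ be generated by the first $n$ coordinates. Then $\alpha_k(y)(H_n(y))=0$ for $n>k$. So, a.s., $\lim_n\norm{\sigma_n-\mu}$ is $0$ on $\{\sum_nw_n<\infty\}$ and $1$ on its complement.
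\end{ex}

One might hope that Corollary \ref{det} extends to random weights, with the condition ``$\nu(A)=1$ a.s.'' It does not, so $P^y$ cannot be replaced by $P$ in \eqref{Py}.

\begin{ex}\textbf{(Weights that follow the data).}
Let $\nu$ be uniform on $[0,1)$. We first define nonrandom partitions into dyadic intervals. Divide time into stages $i=1,2,\ldots$. Let $\mathcal K_i$ be the last partition used before stage $i$, with $\mathcal K_1=\{S\}$. Stage $i$ consists of one block of consecutive times for each union $B$ of cells of $\mathcal K_i$, the empty union included.

For the block of $B$, choose a power $\epsilon$ of $1/2$ smaller than all cell lengths used so far, and put $u=\epsilon2^{-i}/i$. The block has length $\ell=i/u$. Throughout it, $B^c$ is cut into dyadic intervals of length $\epsilon$, and $B$ into dyadic intervals of a common length at most $2^{-i}/\ell$.

Next define the weights, together with random sets $S=B_1\supset B_2\supset\cdots$. In stage $i$, let $w_n=u$ in the block of $B_i$ and $w_n=0$ in all other blocks. Let $B_{i+1}$ be the union of those cells $H_n(X_{n+1})$, with $n$ in the block of $B_i$, which lie in $B_i$.

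Then $\nu(B_{i+1})\le2^{-i}$. If $y\notin B_i$, stage $i$ contributes at most $\ell u^2/\epsilon=2^{-i}$ to the series in \eqref{Apart}. Hence $\nu(A(x))=1$ for every $x$. However, at the end of stage $i$ the predictive mass of $B_i\setminus B_{i+1}$ is at most $(1-u)^\ell\le e^{-i}$. By \eqref{mart},
\[
E\,\mu\Bigl(\bigcap_iB_i\Bigr)\ge1-\sum_{i\ge1}e^{-i}>0.
\]
So $\mu$ charges a $\nu$-null set with positive probability.
\end{ex}

\subsection{Atoms and degeneracy}

Let $d_n=1-\max_y\sigma_n\{y\}$, the total variation distance from $\sigma_n$ to the set of point masses. Part (a) below develops the second moment argument behind \cite[Th.~15]{BDLPR}, which goes back to \cite{BDPRb}.

\begin{thm}\label{deg}
The following hold almost surely.
\begin{itemize}
\item[(a)] If $\sum_nw_n^2=\infty$, then $\mu=\rho_\infty(y)$ for $\mu$-almost all $y$. Thus $\mu$ is degenerate if and only if it is carried by $\{y:\rho_\infty(y)=\delta_y\}$.
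\item[(b)] If $\sum_nw_n^2<\infty$, then every atom of $\mu$ is an atom of some $\sigma_k$.
\item[(c)] If $\sum_nw_n^2<\infty$, then $\mu$ is degenerate if and only if
\[
d_n=0\text{ for some }n\qquad\text{or}\qquad\sum_n\frac{w_n^2}{w_n+d_n}=\infty.
\]
\end{itemize}
\end{thm}

\begin{proof}
(a) Fix a measurable $g:S\to[0,1]$ and put $v_n=\int(\alpha_ng-\sigma_n(g))^2d\sigma_n$. The increments of the bounded martingale $\sigma_n(g)$ have conditional variances $w_n^2v_n$, so $\sum_nw_n^2v_n<\infty$ a.s.

Let $e_m=\sup_{n\ge m}\abs{\alpha_ng-\rho_\infty g}$. By \eqref{mart} and Lemma \ref{str}(d),
\[
\limsup_n\int\abs{\alpha_ng-\rho_\infty g}\,d\sigma_n\le\inf_m\mu(e_m)=0\quad\text{a.s.}
\]
Using \eqref{mart} again, $v_n\to\int(\rho_\infty g-\mu(g))^2d\mu$ a.s. This limit must vanish where $\sum_nw_n^2=\infty$. Now let $g$ range over a countable determining class.

(b) Let $\pi_m$ be a refining sequence of finite measurable partitions which separates the points of $S$. Put
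\[
W_k=\liminf_m\sum_{B\in\pi_m}\bigl(\mu(B)-\sigma_k(B)\bigr)^2\ \ge\ \sup_y\bigl(\mu\{y\}-\sigma_k\{y\}\bigr)^2.
\]
For $\epsilon>0$, consider the stopping time $t=\inf\{n\ge k:\sum_{j=k}^nw_j^2>\epsilon\}$, and set $\sigma_\infty=\mu$. By \eqref{rule}, $\sum_{B\in\pi_m}(\sigma_{n+1}(B)-\sigma_n(B))^2\le2w_n^2$. Orthogonality of martingale increments gives
\[
E\sum_{B\in\pi_m}\bigl(\sigma_t(B)-\sigma_k(B)\bigr)^2\le2\epsilon.
\]
By Fatou's lemma, the integral of $\inf_jW_j$ over $\{\sum_{n\ge k}w_n^2\le\epsilon\}$ is at most $2\epsilon$. Let $k\to\infty$ and then $\epsilon\to0$. We obtain
\begin{equation}\label{atoms}
\inf_k\,\sup_y\,\abs{\mu\{y\}-\sigma_k\{y\}}=0\quad\text{a.s.\ on }\Bigl\{\sum_nw_n^2<\infty\Bigr\},
\end{equation}
which implies (b).

(c) On $\{d_n=0\}$, $\sigma_n$ is a point mass and \eqref{mart} forces $\mu=\sigma_n$ a.s. Suppose then that all $d_n$ are positive and $\sum_nw_n^2<\infty$. If the series in (c) diverges, then $\liminf_nd_n=0$. Since $\sigma_n(B)\sigma_n(B^c)\le d_n$, we get $\mu(B)\in\{0,1\}$ for all $B$ in a countable generating field. So $\mu$ is degenerate.

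For the converse, fix $k$. Let $z_k$ be the point with $\sigma_k\{z_k\}>1/2$, or a fixed point of $S$ if there is none. For $n\ge k$, the martingale $G_n=1-\sigma_n\{z_k\}$ satisfies $G_n\ge d_n$ and converges to $1-\mu\{z_k\}$. Put $L_n=G_{n+1}/G_n$, with $L_n=1$ if $G_n=0$. When $G_n>0$,
\[
L_n-1=w_n(U_n-G_n)/G_n,\qquad U_n=1-\alpha_n(X_{n+1})\{z_k\}.
\]
Here $0\le U_n\le1$ and $E(U_n\mid\cF_n)=G_n$. Since $(\sqrt L-1)^2\le\min\{\abs{L-1},(L-1)^2\}$, the quantities $h_n$ of Lemma \ref{prod} satisfy
\[
2h_n=E\bigl((\sqrt{L_n}-1)^2\mid\cF_n\bigr)\le\min\Bigl\{2w_n,\frac{w_n^2}{G_n}\Bigr\}\le\frac{3w_n^2}{w_n+d_n}.
\]
Thus, if all $d_n$ are positive and the series converges, Lemma \ref{prod} gives $\lim_nG_n>0$. That is, $\mu\{z_k\}<1$ for every $k$. But by \eqref{atoms}, $\mu=\delta_z$ would imply $z=z_k$ for some $k$. So $\mu$ is not degenerate.
\end{proof}

No condition on the weights alone can replace the one in (c). Indeed, there are two-color urns with nonrandom weights in which degeneracy has probability strictly between $0$ and $1$ \cite{Sid}. Almost sure degeneracy is simpler.

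\begin{cor}
Suppose the weights are nonrandom, $w_n<1$ for all $n$, and $\nu$ is not degenerate. Then $\mu$ is degenerate a.s.\ if and only if $\sum_nw_n^2=\infty$ and $\rho_\infty(y)=\delta_y$ for $\nu$-almost all $y$.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{deg}(a). Suppose $\mu=\delta_Z$ a.s., so that $Z\sim\nu$. Lemma \ref{str}(b) and \eqref{mart} give $\mu\rho_\infty=\mu$, that is, $\rho_\infty(Z)=\delta_Z$ a.s. Next, take $B$ with $0<\nu(B)<1$. Expanding by \eqref{rule} and dropping the term in $w_n^2$,
\[
E[\sigma_{n+1}(B)\sigma_{n+1}(B^c)]\ge(q_n^2+2q_nw_n)\,E[\sigma_n(B)\sigma_n(B^c)].
\]
Hence $0=E[\mu(B)\mu(B^c)]\ge\nu(B)\nu(B^c)\prod_n(1-w_n^2)$, and $\sum_nw_n^2=\infty$.
\end{proof}

\begin{ex}\textbf{(Three regimes).}
Take partition kernels with $\mathcal U(\cH_n)\to0$ and arbitrary weights. Lemma \ref{str}(d), applied to bounded Lipschitz functions, gives $\rho_\infty(y)=\delta_y$ for $\nu$-almost all $y$. So $\mu$ is a.s.\ degenerate on $\{\sum_nw_n^2=\infty\}$, and the bounds on the weights in \cite[Th.~15]{BDLPR} are not needed.

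Suppose also that $\nu$ is diffuse and the cells have comparable sizes, that is,
\begin{equation}\label{comp}
K^{-1}r_n\le\nu(H)\le Kr_n\quad\text{for all $n$ and }H\in\cH_n,
\end{equation}
for some constants $K$ and $r_n$. Then $A$ is either $S$ or empty. Almost surely, exactly one of the following occurs.
\begin{itemize}
\item $\sum_nw_n^2/(w_n+r_n)<\infty$. Then $\mu\ll\nu$ and $\norm{\sigma_n-\mu}\to0$.
\item $\sum_nw_n^2/(w_n+r_n)=\infty$ and $\sum_nw_n^2<\infty$. Then $\mu$ is diffuse and $\mu\perp\nu$.
\item $\sum_nw_n^2=\infty$. Then $\mu$ is degenerate.
\end{itemize}
In the last two cases $\norm{\sigma_n-\mu}=1$ for all $n$. For $w_n\asymp n^{-a}$ and $r_n\asymp n^{-\beta}$, the first case is $a>\min\{1,(1+\beta)/2\}$ and the third is $a\le1/2$.
\end{ex}

\section{Dirichlet-like sequences}

In this section the $\alpha_n$ are partition kernels and $w_n=1/(n+1+c)$ with $c>0$. Recall that $p_n(y)=\nu(H_n(y))$, and define
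\[
g_n(y)=\max_{0\le j\le n}\frac{p_n(y)}{(j+1)\,p_j(y)}.
\]
The sequence $g_n(y)$ is nonincreasing, and $1/(n+1)\le g_n(y)\le1$. The next result needs no further assumption on $\nu$ or on the partitions.

\begin{thm}\label{dir}
\begin{itemize}
\item[(a)] Relations \eqref{partres} hold a.s.\ with
\[
A=\Bigl\{y:\sum_{n\ge1}\frac1{n^2p_n(y)}<\infty\Bigr\}.
\]
Thus $\mu\ll\nu$ a.s.\ and $\norm{\sigma_n-\mu}\to0$ a.s.\ are each equivalent to $\nu(A)=1$, while $\mu\perp\nu$ a.s.\ is equivalent to $\nu(A)=0$.
\item[(b)] Almost surely, every atom of $\mu$ is an atom of $\nu$.
\item[(c)] Almost surely, for $\mu$-almost all $y$ there is a finite $C=C(x,y)$ such that
\[
\frac{g_n(y)}{C(\log n)^4}\le\mu(H_n(y))\le C(\log n)^3g_n(y)\quad\text{for all }n\ge2.
\]
\end{itemize}
\end{thm}

\begin{proof}
(a) Write $p_n=p_n(y)$. The series in \eqref{Apart} converges if and only if $\sum_n1/(n+n^2p_n)$ does, and this is the case if $\inf_np_n>0$. If $np_n\le1$, each term of the latter series with index in $[n,2n]$ is at least $1/(6n)$. Its convergence therefore forces $np_n>1$ for large $n$, and so is equivalent to that of $\sum_n1/(n^2p_n)$. Now apply Theorem \ref{main} and Corollary \ref{det}.

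(b) This follows from Theorem \ref{deg}(b), since $\sigma_k\ll\nu$.

(c) We work under the measure $Q$ of Theorem \ref{main}.

\emph{Upper bound.} Let $H=H_n(y)$. The increment $\sigma_{j+1}(H)-\sigma_j(H)$ has variance at most $w_j^2\int\alpha_j(z)(H)^2\,\nu(dz)$. The integral equals $p_n^2/p_j$ for $j\le n$ and $p_n$ for $j>n$. Hence
\begin{equation}\label{second}
\frac{E[\mu(H)^2]}{\nu(H)}\le p_n+\sum_{j\le n}\frac{p_n}{(j+1)^2p_j}+\frac1{n+1}\le\ell_n\,g_n(y),
\end{equation}
where $\ell_n=3+\log(n+1)$. For $i\ge0$ let $t_i=\inf\{n:g_n(Y)\le2^{-i}\}$. The set of values of $Y$ for which $t_i=n$ is a union of cells of $\cH_n$. Summing \eqref{second} over these cells and over $n$,
\[
E_Q\bigl[1_{\{t_i<\infty\}}\,\mu(H_{t_i}(Y))/\ell_{t_i}\bigr]\le2^{-i}.
\]
Multiply by $2^i(i+1)^{-2}$ and sum over $i$. This yields a $Q$-a.s.\ finite $W$ such that $\mu(H_{t_i}(Y))\le W(i+1)^22^{-i}\ell_{t_i}$ whenever $t_i<\infty$. Given $n$, choose $i$ with $2^{-i-1}<g_n(Y)\le2^{-i}$. Then $t_i\le n$ and $i\le\log_2(n+1)$, and the upper bound follows from $H_n(Y)\subset H_{t_i}(Y)$.

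\emph{Lower bound.} Fix $j\ge1$ and $H\in\cH_j$, and put $\theta=j+c$ and $m=\sigma_j(H)$. For $n\ge j$ we have $\alpha_n(z)(H)=1_H(z)$. So, given $\cF_j$, the sequence $(\sigma_n(H):n\ge j)$ is a classical P\'olya urn, and $\mu(H)$ has law Beta$(\theta m,\theta(1-m))$. (For $m=1$, read the unit mass at $1$.) Under $Q$, given $\cF_j$ and $Y\in H$, the law of $\mu(H)$ is the size-biased one, Beta$(\theta m+1,\theta(1-m))$. This is stochastically larger than Beta$(1,\theta)$. Hence, for $0<\epsilon<1$,
\[
Q\bigl(\mu(H_j(Y))\le\epsilon\bigr)\le1-(1-\epsilon)^\theta\le(j+c)\,\epsilon.
\]
Next let $D_n=\mu(H_n(Y))/p_n(Y)$. For fixed $x$, the sequence $1/D_n$ is a nonnegative supermartingale under $\mu(x)$, relative to the filtration $\sigma(\cH_n)$. The maximal inequality gives
\[
Q\Bigl(\inf_{n\ge j}D_n<\epsilon D_j\Bigr)\le\epsilon.
\]
By these two bounds and the Borel--Cantelli lemma, $Q$-a.s.\ there is $\kappa\in(0,1]$ such that, for all $i\ge0$,
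\[
\mu(H_{2^i}(Y))\ge\frac{\kappa\,2^{-i}}{(i+1)^2}\qquad\text{and}\qquad\inf_{n\ge2^i}D_n\ge\frac{\kappa\,D_{2^i}}{(i+1)^2}.
\]
Let $0\le j\le n$, and let $2^i$ be the least of $1,2,4,\ldots$ exceeding $j$. If $n\ge2^i$, use both inequalities and $p_{2^i}\le p_j$. If $n<2^i$, use the first one, $H_n(Y)\supset H_{2^i}(Y)$ and $p_n\le p_j$. In either case,
\[
D_n\ge\frac{\kappa^2}{2\,(i+1)^4\,(j+1)\,p_j(Y)}.
\]
As $i\le1+\log_2(n+1)$, maximizing over $j$ gives the lower bound.
\end{proof}

When the cells have comparable sizes, the speed of convergence is governed by the tail of the series in Theorem \ref{dir}(a).

\begin{thm}\label{rate}
Suppose \eqref{comp} holds, with $r_n\to0$ and $\sum_{n\ge1}1/(n^2r_n)<\infty$. Then
\[
E\norm{\sigma_k-\mu}\asymp\Bigl(\sum_{n\ge k}\frac1{n^2r_n}\Bigr)^{1/2}.
\]
\end{thm}

\begin{proof}
The function $f_n(y)=\sigma_n(H_n(y))/p_n(y)$ is a $\nu$-density of $\sigma_n$. Fix $y$, omit it from the notation, and put $V_k=\sum_{n\ge k}w_n^2/p_n$. Uniformly in $y$, $V_0$ is bounded and $V_k\asymp\sum_{n\ge k}1/(n^2r_n)$. The sequence $f_n$ is a martingale with mean $1$, and its increments $\Delta_n=f_{n+1}-f_n$ satisfy
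\[
\Delta_n=\frac{w_n}{p_n}\bigl(1_{H_n(y)}(X_{n+1})-p_nf_n\bigr),\qquad E(\Delta_n^2\mid\cF_n)=\frac{w_n^2}{p_n}\,f_n(1-p_nf_n).
\]
Hence $Ef_n^2\le1+V_0$. So $f_n$ converges in $L^2(P\times\nu)$, and its limit $f_\infty$ is a.s.\ a density of $\mu$. For $Z=f_\infty-f_k$ we obtain
\[
V_k\bigl(1-p_k(1+V_0)\bigr)\le EZ^2\le V_k.
\]
Since $w_j^2\ge w_j-w_{j+1}$ and $p_j$ is nonincreasing, $\abs{\Delta_n}\le w_n/p_n\le V_n$. By Burkholder's inequality \cite[Th.~21.1]{Bur}, followed by Minkowski's,
\[
EZ^4\le C\,E\Bigl[\Bigl(\sum_{n\ge k}E(\Delta_n^2\mid\cF_n)\Bigr)^2+\sup_{n\ge k}\Delta_n^4\Bigr]\le C\bigl((1+V_0)V_k^2+V_k^4\bigr),
\]
where $C$ is an absolute constant. H\"older's inequality gives
\[
(EZ^2)^{3/2}(EZ^4)^{-1/2}\le E\abs Z\le(EZ^2)^{1/2}.
\]
Thus $E\abs Z\asymp\sqrt{V_k}$ uniformly in $y$. Finally, $E\norm{\sigma_k-\mu}=\frac12\int E\abs Z\,d\nu$.
\end{proof}

\begin{ex}\textbf{(Dyadic histograms).}
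Let $\nu$ be uniform on $[0,1)^d$, let $b>0$, and let $\cH_n$ consist of the dyadic cubes of side $s_n=2^{-\lfloor b\log_2(n+1)\rfloor}$. Then $p_n\asymp n^{-bd}$.

If $bd<1$, then $\mu\ll\nu$ a.s.\ and $E\norm{\sigma_n-\mu}\asymp n^{-(1-bd)/2}$. If $bd\ge1$, then $\mu$ is a.s.\ diffuse and singular. In this case $g_n\asymp1/n$, so Theorem \ref{dir}(c) gives, almost surely,
\[
\lim_n\frac{\log\mu(H_n(y))}{\log s_n}=\frac1b\quad\text{for $\mu$-almost all }y.
\]
Since $s_n/s_{n+1}$ is bounded, the same limit holds along all dyadic cubes containing $y$. By Billingsley's lemma \cite[Sect.~1.4]{BP}, an almost everywhere constant limit of this kind is the Hausdorff dimension of the measure. So $\mu$ has dimension $1/b$. At the critical value $b=1/d$, it is singular and yet has full dimension.
\end{ex}

\section{Some directions for further work}

\begin{itemize}
\item Theorem \ref{main} locates the absolutely continuous part of $\mu$, but does not say where its density is positive. We do not have an equally explicit criterion for $\nu\ll\mu$.
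\item If the predictives have atoms and the weights are nonrandom, Theorem \ref{deg}(c) identifies the event of degeneracy. It would be useful to derive from it a test for this event to have positive probability, without the regularity assumptions of \cite{Sid}.
\item We make no claim that the powers of $\log n$ in Theorem \ref{dir}(c) are optimal. The exact Hausdorff gauge of $\mu$ in the singular case remains to be found.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BC} Battiston, M. and Cappello, L. (2026). Limit theorems for almost conditionally identically distributed random variables. arXiv:2611.28967.

\bibitem{BDLPR} Berti, P., Dreassi, E., Leisen, F., Pratelli, L. and Rigo, P. (2023). Bayesian predictive inference without a prior. \emph{Statist. Sinica} \textbf{33}, 2405--2429. Numbering refers to the preprint arXiv:2104.11643.

\bibitem{KBD} Berti, P., Dreassi, E., Leisen, F., Pratelli, L. and Rigo, P. (2023). Kernel based Dirichlet sequences. \emph{Bernoulli} \textbf{29}, 1321--1342.

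\bibitem{BDPRa} Berti, P., Dreassi, E., Pratelli, L. and Rigo, P. (2021). A class of models for Bayesian predictive inference. \emph{Bernoulli} \textbf{27}, 702--726.

\bibitem{BDPRb} Berti, P., Dreassi, E., Pratelli, L. and Rigo, P. (2021). Asymptotics of certain conditionally identically distributed sequences. \emph{Statist. Probab. Lett.} \textbf{168}, 108923.

\bibitem{BPR04} Berti, P., Pratelli, L. and Rigo, P. (2004). Limit theorems for a class of identically distributed random variables. \emph{Ann. Probab.} \textbf{32}, 2029--2052.

\bibitem{BPR13} Berti, P., Pratelli, L. and Rigo, P. (2013). Exchangeable sequences driven by an absolutely continuous random measure. \emph{Ann. Probab.} \textbf{41}, 2090--2102.

\bibitem{BP} Bishop, C. J. and Peres, Y. (2017). \emph{Fractals in Probability and Analysis}. Cambridge University Press.

\bibitem{Bur} Burkholder, D. L. (1973). Distribution function inequalities for martingales. \emph{Ann. Probab.} \textbf{1}, 19--42.

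\bibitem{CSRS} Christensen, D., Svardal, T., R{\o}nneberg, L. and Stoltenberg, E. A. (2026). Posterior uncertainty for kernel density estimates via predictive inference. arXiv:2607.03927.

\bibitem{Hil} Hilbert, T. (2026). Predictive inference via kernel density estimates. arXiv:2605.14008.

\bibitem{KLS} Kabanov, Yu. M., Liptser, R. Sh. and Shiryaev, A. N. (1977). On the question of absolute continuity and singularity of probability measures. \emph{Math. USSR-Sb.} \textbf{33}, 203--221.

\bibitem{KP} Kahane, J.-P. and Peyri\`ere, J. (1976). Sur certaines martingales de Benoit Mandelbrot. \emph{Adv. Math.} \textbf{22}, 131--145.

\bibitem{Kak} Kakutani, S. (1948). On equivalence of infinite product measures. \emph{Ann. of Math.} \textbf{49}, 214--224.

\bibitem{LPP} Lyons, R., Pemantle, R. and Peres, Y. (1995). Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.} \textbf{23}, 1125--1138.

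\bibitem{Pem} Pemantle, R. (1990). A time-dependent version of P\'olya's urn. \emph{J. Theoret. Probab.} \textbf{3}, 627--637.

\bibitem{SS} Sariev, H. and Savov, M. (2023). Characterization of exchangeable measure-valued P\'olya urn sequences. arXiv:2305.10083.

\bibitem{Sen} S\'enizergues, D. (2019). Geometry of weighted recursive and affine preferential attachment trees. arXiv:1904.07115.

\bibitem{Sid} Sidorova, N. (2018). Time-dependent P\'olya urn. arXiv:1807.04844.

\end{thebibliography}

\end{document}
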